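# Wall-crossing is birational for numerically Calabi–Yau categories of dimension two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal D$ be a smooth and proper category over an algebraically closed field of any characteristic. Suppose that its Serre functor acts as the shift by two on a connected open set of Bridgeland stability conditions admitting moduli stacks. We prove that, for every class $v$, the moduli spaces of stable objects for any two generic stability conditions in this set are birational, component by component. Nothing is assumed about $v$, the Mukai lattice, or the dimension and singularities of the moduli spaces. This gives a single proof of the birationality theorems for K3, abelian, Enriques and bielliptic surfaces, and extends them to all minimal surfaces of Kodaira dimension zero in all characteristics. As an application, moduli spaces with primitive Mukai vector of odd rank and positive square on any Enriques surface are birational to Hilbert schemes of points, also in characteristic two.

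## 1. Introduction

A moduli space of stable sheaves depends on an auxiliary choice: classically a polarization and, since [Bri07], a stability condition on the derived category. On a K3 surface, the birational type of the moduli space does not depend on a generic such choice [BM]. Combined with Fourier–Mukai transforms, this allows one to replace a complicated moduli space by a familiar one.

The analogous statement has been proved for one class of surfaces at a time, notably by Nuer and Yoshioka for Enriques surfaces in characteristic different from two [NY]. These proofs classify the walls using detailed knowledge of the surface: which moduli spaces are nonempty, their dimensions, the signature of the Mukai lattice, and the Fourier–Mukai partners. Such information is often unavailable. Already for an Enriques surface in characteristic two, the canonical cover can be non-normal and the moduli spaces can be everywhere non-reduced.

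Our goal is to show that none of this information is needed. Birationality under wall-crossing follows from Serre duality.

### Summary of results and techniques

Let $k$ be algebraically closed. Let $\mathcal D$ be a smooth, proper, idempotent complete, pretriangulated dg category over $k$ whose numerical Grothendieck group $\Lambda$ has finite rank. Write its Serre functor as $\tau[2]$. Let $U$ be a connected open set of stability conditions with the support property on $\Lambda$, and assume:

- **(H1)** The autoequivalence $\tau$ fixes every $\sigma\in U$.
- **(H2)** For $\sigma\in U$, the semistable objects and the stable objects of any given class and phase form open substacks of finite type in the stack of objects of $\mathcal D$.

We write $M^s_\sigma(v)$ for the algebraic space of $\sigma$-stable objects of class $v$, up to even shift. Two algebraic spaces are *birational* if their reductions have isomorphic dense open subspaces.

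**Theorem 1.1.** *Assume (H1) and (H2). Let $v\in\Lambda$ be any class, and let $\sigma,\sigma'\in U$ lie on no wall for $v$. Then $M^s_\sigma(v)$ and $M^s_{\sigma'}(v)$ are birational, by a map under which corresponding objects have the same class in $K_0(\mathcal D)$.*

In particular, the existence of stable objects and the number and dimensions of the irreducible components are independent of the generic stability condition. Hypothesis (H1) is automatic for 2-Calabi–Yau categories. Thus the theorem applies to all classes in the Kuznetsov components of cubic and Gushel–Mukai fourfolds, with the stability conditions of [BLMNPS, PPZ]. For surfaces it gives the following.

**Theorem 1.2.** *Let $X$ be a smooth projective surface over $k$ with $K_X\equiv0$, and let $\mathrm{Stab}^\dagger(X)$ be the component containing the standard stability conditions $\sigma_{\omega,\beta}$. For every $v$ and all generic $\sigma,\sigma'\in\mathrm{Stab}^\dagger(X)$, the spaces $M^s_\sigma(v)$ and $M^s_{\sigma'}(v)$ are birational by a map preserving determinants.*

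**Theorem 1.3.** *Let $X$ be an Enriques surface in any characteristic. Let $v=mv_0$ with $m\geq1$, $v_0$ primitive and $v_0^2>0$, and let $\sigma\in\mathrm{Stab}^\dagger(X)$ be generic.*

1. *If $v_0$ has even rank, then $M^s_\sigma(v)$ is birational to a moduli space of stable objects of rank zero.*
2. *If $v_0$ has odd rank and $v_0^2=2n-1$, then $M^s_\sigma(v)$ is birational to a moduli space of stable objects of Mukai vector $m(1,0,\frac12-n)$. For $m=1$ it is birational to two copies of $\mathrm{Hilb}^n(X)$ if $K_X\not\sim0$, and to one copy if $K_X\sim0$.*

The proof of Theorem 1.1 has three steps. In Section 3 we attach a reflection to each stable object of negative square, which reduces us to minimal classes. In Section 4 a dimension count shows that the general object of any component has, on the wall, Jordan–Hölder factors that are distinct and unrelated by $\tau$. In Section 5 we show that the extension graph of these factors has at most one cycle, and we construct the birational map by reversing all the extensions.

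We do not claim that the map is induced by an autoequivalence or is an isomorphism in codimension one. Nor do we address which minimal models arise by wall-crossing.

### Relation to other work

Birationality theorems were proved in [BM, MZ] for K3 surfaces, in [MYY] for abelian surfaces, in [Bec, NY] for Enriques surfaces, and in [Nue] for bielliptic surfaces. Walls on twisted surfaces are studied in [NTT]. These papers describe the walls in their settings more finely than we do. To our knowledge, Theorem 1.1 is new for abstract categories, and Theorem 1.2 is new for Enriques surfaces in characteristic two and for quasi-bielliptic surfaces.

The reduction to minimal classes comes from [BM], and the use of stacks of filtrations from [NY]. Our dimension count adapts those of Lusztig [Lus] and Crawley-Boevey [CB01, CB03] for preprojective algebras. For 2-Calabi–Yau categories in characteristic zero, preprojective algebras give actual local models [Dav], but we use no such formality statement. The three reflections of Section 3 are versions of the spherical twist [ST], the $(-1)$-reflection [Yos], and Toda's generalized twist [Tod07]. Theorem 1.3 follows the strategy of [Yos, NY].

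### Notation

We put $\langle a,b\rangle=-\chi(a,b)$ and $a^2=\langle a,a\rangle$, and write $v(E)$ for the class of $E$ in $\Lambda$. Lower-case $\hom$, $\operatorname{end}$ and $\operatorname{ext}^i$ denote dimensions. An object of an abelian category is *simple* if it has length one. Irreducible components carry their reduced structure.

## 2. Review: stability conditions and moduli stacks

### 2.1. Serre duality

By (H1), $\tau$ preserves an open set of central charges, so it acts trivially on $\Lambda$. Hence $\langle\ ,\ \rangle$ is symmetric. If $E,F$ are semistable of the same phase, then
$$\operatorname{Ext}^i(E,F)=0\quad(i\neq0,1,2),\qquad \operatorname{Ext}^2(E,F)=\operatorname{Hom}(F,\tau E)^\vee. \tag{2.1}$$

### 2.2. Moduli stacks

The objects without negative self-extensions form an algebraic stack $\mathcal M$, locally of finite type [TV]. We use two standard facts, valid in all characteristics.

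**(M1)** A miniversal deformation of $E$ is the formal subscheme of $\operatorname{Ext}^1(E,E)$ defined by
$$\sum_{n\geq2}\pm m_n(x,\dots,x)=0\quad\text{in }\operatorname{Ext}^2(E,E).$$
Here $(m_n)$ is a minimal $A_\infty$-structure and $m_2$ is the Yoneda product [ELO]. The $m_n$ can be chosen compatible with the idempotents of a given direct sum decomposition of $E$.

**(M2)** The stack of extensions $F\to E\to G$ of semistable objects of the same phase is of finite type over the stack of pairs $(F,G)$. Its fibre is $[\operatorname{Ext}^1(G,F)/\operatorname{Hom}(G,F)]$, of dimension
$$\langle v(F),v(G)\rangle+\operatorname{ext}^2(G,F).$$
It is smooth over the open locus where $\operatorname{Ext}^2(G,F)=0$.

By (M1), every component of $\mathcal M$ through a semistable object of class $v$ has dimension at least $v^2$. The stack of stable objects is a $\mathbb G_m$-gerbe over $M^s_\sigma(v)$, and a stable object satisfies $\operatorname{ext}^1(E,E)=v^2+1+\hom(E,\tau E)$. This proves:

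**Lemma 2.1.** *Every component of $M^s_\sigma(v)$ has dimension $v^2+1$ or $v^2+2$. At every point $E$ of a component of dimension $v^2+2$, the space is smooth and $\tau E\cong E$.*

### 2.3. Walls

We recall some consequences of the support property; see [Bri08, §9] and [BM, §5]. The walls for $v$ are locally finite. Each lies in a hypersurface $Z(a)/Z(v)\in\mathbb R$ with $a$ not proportional to $v$, and the stable objects of class $v$ do not change within a chamber. Two generic points of $U$ can be joined by a path crossing finitely many walls, transversally and at very general points.

Let $\sigma_0=(Z_0,\mathcal P_0)$ be a very general point of such a hypersurface. Then
$$\mathcal H=\{a\in\Lambda: Z_0(a)\in\mathbb R Z_0(v)\}$$
has rank two. Let $\phi$ be a phase of $Z_0(v)$ and put $\mathcal A=\mathcal P_0(\phi)$. This is an abelian category of finite length, preserved by $\tau$, whose objects have classes in $\mathcal H$. The *mass* $e^{-i\pi\phi}Z_0$ is a real linear function on $\mathcal H$, positive on nonzero objects of $\mathcal A$. Objects of bounded mass have finitely many classes.

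Fix an orientation $\det$ of $\mathcal H$. Call a nonzero $E\in\mathcal A$ *$\pm$-stable* if
$$\pm\det(v(F),v(E))>0\qquad\text{for all }0\neq F\subsetneq E\text{ in }\mathcal A.$$
For a fixed class $a$, these are the stable objects on the two sides of the hypersurface near $\sigma_0$. Denote their moduli spaces by $M_\pm(a)$. Both contain the space $M_0(a)$ of simple objects as an open subspace. We keep this notation in Sections 3–5.

Call two simple objects $A,B$ *linked* if $B$ is isomorphic to $A$, $\tau A$ or $\tau^{-1}A$. By (2.1), unlinked objects satisfy
$$\operatorname{Hom}(A,B)=\operatorname{Ext}^2(A,B)=0,\qquad \operatorname{ext}^1(A,B)=\langle v(A),v(B)\rangle\geq0. \tag{2.2}$$

## 3. Reflections and minimal classes

Let $S\in\mathcal A$ be simple of class $w$ with $w^2<0$. Since $w^2=\operatorname{ext}^1(S,S)-1-\hom(S,\tau S)$, there are three cases.

- **(i)** $\tau S\cong S$ and $\operatorname{ext}^1(S,S)=0$, so $w^2=-2$. Put $P=S$.
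- **(ii)** $\tau S\not\cong S$ and $\operatorname{ext}^1(S,S)=0$, so $w^2=-1$. From $\chi(\tau S,S)=1$ we get $\tau^2S\cong S$, and then there are no extensions between $S$ and $\tau S$. Put $P=S\oplus\tau S$.
- **(iii)** $\tau S\cong S$ and $\operatorname{ext}^1(S,S)=1$, so $w^2=-1$. Serre duality gives $\operatorname{Ext}^*(S,S)=k[t]/(t^3)$ with $\deg t=1$. Let $P$ be the non-split self-extension of $S$.

Case (iii) occurs for $\mathcal O_X$ on an Enriques surface with $K_X\sim0$.

Let $\mathcal S\subset\mathcal A$ be the Serre subcategory generated by $S$ and $\tau S$. In each case $\operatorname{RHom}(P,S')=k\oplus k[-2]$ for every simple $S'\in\mathcal S$. So $P$ is a projective generator of $\mathcal S$, and $\mathcal S$ is the category of finite modules over $R=\operatorname{End}(P)$. This algebra is $k$, $k\times k$ or $k[x]/(x^2)$, respectively. In particular $P\cong\tau P$ is also an injective cogenerator of $\mathcal S$.

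**Lemma 3.1.** *The formula*
$$\Phi(E)=\operatorname{Cone}\big(\operatorname{RHom}(P,E)\otimes^L_RP\to E\big)$$
*defines an autoequivalence of $\mathcal D$ with $\Phi(\mathcal S)=\mathcal S[-1]$ and $\Phi(P)\cong P[-1]$.*

*Proof.* As $P$ has no negative self-extensions, the action of $R$ lifts to the dg level. The tensor product is a priori an object of the ind-completion of $\mathcal D$. We claim that it takes finite $R$-modules to $\mathcal S$ and is inverse to $\operatorname{Hom}(P,-)$ there.

This needs checking only for the module $k$ in case (iii). Truncate its periodic free resolution after $n$ steps and tensor with $P$. The result maps to $S$ with fibre $S[n]$. The colimit of these fibres is zero, since $\operatorname{Hom}(E,S[n])=0$ for $n\gg0$ and any $E\in\mathcal D$. This proves the claim, so $\Phi$ takes values in $\mathcal D$.

For $B\in\mathcal S$ we obtain $\Phi(B)=\operatorname{Ext}^2(P,B)\otimes_RP[-1]$. By (2.1), $\operatorname{Ext}^2(P,B)=\operatorname{Hom}(B,\tau P)^\vee$. Hence $\Phi[1]$ restricts to an autoequivalence of $\mathcal S$, which necessarily preserves $P$. In particular $\Phi$ is bijective on $\operatorname{Hom}$ and $\operatorname{Ext}^1$ between simple objects of $\mathcal S$.

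In case (iii) this also handles $\operatorname{Ext}^2$, which is spanned by $t^2$. In cases (i) and (ii), applying $\operatorname{RHom}(P,-)$ to the defining triangle gives a natural isomorphism
$$\operatorname{RHom}(P,\Phi E)\cong\operatorname{RHom}(P,E)\otimes_R\operatorname{Ext}^2(P,P)[-1].$$
Here $R$ is semisimple, $\operatorname{Ext}^2(P,P)$ is an invertible bimodule, and the simple objects are summands of $P$. So $\Phi$ is injective, hence bijective, on the $\operatorname{Ext}^2$ groups between them.

By Serre duality the left and right orthogonals of $\mathcal S$ in $\mathcal D$, taken with all shifts, coincide. On this orthogonal $\Phi$ is the identity. Together with $S$ and $\tau S$ it forms a spanning class. Since $\mathcal D$ is smooth and proper, $\Phi$ has both adjoints, so it is fully faithful by [Huy, Proposition 1.49]. Its image is admissible and contains the spanning class, and is therefore all of $\mathcal D$. ∎

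Let $\rho(a)=a-2\langle a,w\rangle w/w^2$ be the reflection of $\mathcal H$ in $w$.

**Proposition 3.2.** *If $v\in\mathcal H$ is proportional to $w$, then $M_+(v)=M_-(v)$. Otherwise there are isomorphisms $M_\pm(v)\cong M_\mp(\rho v)$. Both change the class of an object in $K_0(\mathcal A)$ by $\langle v,w\rangle[P]$.*

*Proof.* On the affine line of real classes of mass one, $\langle-,w\rangle$ is an affine function. It is negative on the ray of $w$. By (2.2), it is non-negative on the ray of every simple object outside $\mathcal S$. So all these rays lie strictly on one side of $w$. Choose the orientation so that $\det(w,v(E))>0$ for every $E\in\mathcal A\setminus\mathcal S$. If $v$ is proportional to $w$, all objects of class $v$ lie in $\mathcal S$, and $M_\pm(v)=M_0(v)$.

Put
$$\mathcal T=\{E\in\mathcal A:\operatorname{Hom}(E,\mathcal S)=0\},\qquad \mathcal U=\{E\in\mathcal A:\operatorname{Hom}(\mathcal S,E)=0\}.$$
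We show that $\Phi(\mathcal T)=\mathcal U$, taking cohomology in the heart $\mathcal P_0(\phi-1,\phi]$.

If $E\in\mathcal T$, then $\operatorname{Ext}^2(P,E)=0$. Moreover $\operatorname{Hom}(P,E)\otimes_RP$ is the largest subobject of $E$ in $\mathcal S$. So $\Phi E\in\mathcal A$, and there is an exact sequence
$$0\to\operatorname{Hom}(P,E)\otimes_RP\to E\to\Phi E\to\operatorname{Ext}^1(P,E)\otimes_RP\to0. \tag{3.1}$$
Also $\operatorname{Hom}(\mathcal S,\Phi E)=\operatorname{Hom}(\mathcal S[1],E)=0$.

Conversely, suppose that $\Phi E\in\mathcal U$. Then $\operatorname{Ext}^i(P,E)\cong\operatorname{Ext}^{i+1}(P,\Phi E)$ vanishes for $i\neq0,1$. The defining triangle shows that $E$ has cohomology only in degrees $0$ and $1$, with $H^0(E)\in\mathcal A$ and $H^1(E)\in\mathcal S$. For $j\geq0$ we have
$$\operatorname{Hom}(E,\mathcal S[-j])=\operatorname{Hom}(\Phi E,\mathcal S[-j-1])=0.$$
Hence $H^1(E)=0$ and $E\in\mathcal T$.

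In each of the three cases, (3.1) gives $[\Phi E]=[E]+\langle v(E),w\rangle[P]$. Thus $\Phi$ acts on classes by $\rho$.

Now let $v$ not be proportional to $w$. A $+$-stable object of class $v$ lies in $\mathcal T$. For an object of $\mathcal T$, it suffices to test $+$-stability on exact sequences in $\mathcal T$. Indeed, replacing a subobject $F\notin\mathcal T$ by the kernel of its largest quotient in $\mathcal S$ strictly decreases $\det(v(F),v)$. Dually, $-$-stable objects of class $\rho v$ lie in $\mathcal U$, and $-$-stability can be tested on exact sequences in $\mathcal U$.

Since $\rho$ reverses the orientation, $\Phi$ identifies the two open substacks and gives $M_+(v)\cong M_-(\rho v)$. Applying this to $\rho v$ shows that $\Phi^{-1}$ gives $M_-(v)\cong M_+(\rho v)$. ∎

**Definition 3.3.** A class $v\in\mathcal H$ is *strictly minimal* if $\langle v,v(S)\rangle>0$ for every simple $S\in\mathcal A$ with $v(S)^2<0$.

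## 4. Dimension estimates for stacks of filtrations

Let $E\in\mathcal A$. Linkage generates an equivalence relation on the set of simple factors of $E$, whose equivalence classes we call *strings*. A string $c$ has the form $\{A_c,\tau A_c,\dots,\tau^jA_c\}$. Its members have a common class $a_c$, and we write $n_c$ for their total multiplicity in $E$. We call $E$ *thin* if all $n_c=1$.

**Lemma 4.1.** *Fix a string of class $a$. The objects of length $n$ with all factors in this string form a locus in $\mathcal M$ of dimension at most*
$$\tfrac12(na)^2-\tfrac12na^2-1\quad\text{if }a^2\geq0,\qquad\qquad \tfrac12(na)^2\quad\text{if }a^2<0.$$

*Proof.* If $a^2<0$, these objects are $R$-modules as in Section 3, and there are finitely many of them. Their endomorphism algebras have dimension $n^2$ in case (i), and at least $n^2/2$ in the other cases. This gives the bound.

If $a^2\geq0$, let $L_1,\dots,L_r$ be the layers of the socle filtration of such an object $B$. There are finitely many choices for them. By (2.1), $\operatorname{ext}^2(B/L_1,L_1)=\hom(L_1,\tau L_2)$. Repeated use of (M2) bounds the dimension by
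$$\sum_{i<j}\langle v(L_i),v(L_j)\rangle-\sum_i\operatorname{end}(L_i)+\sum_{i<r}\hom(L_i,\tau L_{i+1}).$$
The first sum is at most $\binom n2a^2$. The layers are semisimple, so
$$2\hom(L_i,\tau L_{i+1})\leq\operatorname{end}(L_i)+\operatorname{end}(L_{i+1}).$$
The other two sums therefore contribute at most $-\frac12(\operatorname{end}L_1+\operatorname{end}L_r)\leq-1$. ∎

**Theorem 4.2.** *If $v$ is strictly minimal, then the general object of every component $Y$ of $M_\pm(v)$ is thin.*

*Proof.* **Step 1: the dimension count.** Every $E\in\mathcal A$ has a filtration $0=E_0\subsetneq\dots\subsetneq E_l=E$ such that $B_j=E_j/E_{j-1}$ is the largest subobject of $E/E_{j-1}$ with all factors in some string $c(j)$. We call the $B_j$ *blocks*. We have
$$\operatorname{Ext}^2(E/E_j,B_j)=\operatorname{Hom}(\tau^{-1}B_j,E/E_j)^\vee=0. \tag{4.1}$$
Indeed, a nonzero morphism would give a simple subobject of $E/E_j$ linked to a factor of $B_j$. It would belong to $c(j)$, contradicting maximality.

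Let $b_c\geq1$ be the number of blocks belonging to $c$, and let $m_c$ be the local dimension of $M_0(a_c)$ at $A_c$. Then $m_c\leq a_c^2+2$. If $a_c^2<0$, then $m_c=0$ by (2.2).

For objects of class $v$, there are finitely many possibilities for the discrete data: the $a_c$, the $m_c$, the sizes of the strings, and the labels and lengths of the blocks. The objects admitting given data form a constructible set. One of these sets is dense in the component of $\mathcal M$ corresponding to $Y$, and so has dimension at least $v^2$.

To bound its dimension from above, choose the $A_c$, then the blocks, then the extensions. By (4.1) and (M2), the last choice contributes
$$\sum_{i<j}\langle v(B_i),v(B_j)\rangle=\tfrac12v^2-\tfrac12\sum_jv(B_j)^2.$$
With Lemma 4.1 we obtain
$$v^2\leq\tfrac12v^2+\sum_{c:\,a_c^2\geq0}\left(m_c-b_c-\tfrac12n_ca_c^2\right).$$
Since $v^2=\sum_c n_c\langle v,a_c\rangle$, this says that
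$$\sum_ct_c\leq0,\qquad t_c=\begin{cases}n_c\langle v,a_c\rangle&\text{if }a_c^2<0,\\ n_c\langle v,a_c\rangle+n_ca_c^2-2m_c+2b_c&\text{if }a_c^2\geq0.\end{cases} \tag{4.2}$$
Put $d_c=\sum_{c'\neq c}n_{c'}\langle a_c,a_{c'}\rangle$. For $a_c^2\geq0$ we get
$$t_c\geq n_cd_c-2+(n_c^2+n_c-2)a_c^2, \tag{4.3}$$
with equality only if $b_c=1$ and $m_c=a_c^2+2$. Whatever the sign of $a_c^2$, we have $t_c\geq d_c-2$ when $n_c=1$.

**Step 2: the graph of strings.** If there is only one string, all factors of $E$ have the same class, and stability forces $E$ to be simple. Otherwise, join distinct strings $c,c'$ by $\langle a_c,a_{c'}\rangle$ edges. The graph is connected by (2.2), because $E$ is indecomposable. In particular all $d_c\geq1$.

Let $I=\{c:n_c=1\}$ and $J=\{c:n_c\geq2\}$, and suppose that $J\neq\emptyset$. Contracting $J$ to a vertex shows that at least $|I|$ edges meet $I$. Each contributes at least $2$ to $\sum_{c\in I}d_c$. Hence $\sum_{c\in I}t_c\geq0$.

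For $c\in J$, strict minimality gives $t_c>0$ if $a_c^2<0$, and (4.3) gives $t_c\geq0$ otherwise. By (4.2), every $c\in J$ has $t_c=0$. Therefore
$$n_c=2,\qquad a_c^2=0,\qquad b_c=1,\qquad m_c=2.$$

**Step 3: separating a double factor.** Take $E$ general, so that the number of non-isomorphic simple factors is constant on a neighbourhood of $E$ in $\mathcal M$. Let $c\in J$. By Lemma 2.1, $\tau A_c\cong A_c$ and $M_0(a_c)$ is smooth at $A_c$. So the block $B$ belonging to $c$ is a self-extension of $A_c$.

Choose a nonconstant family $(A_q)_{q\in C}$ over a smooth curve, with $A_p=A_c$. If $B$ is non-split, take the family tangent to its extension class. Then $B$ is a specialization of $A_c\oplus A_q$. This is clear in the split case. In the non-split case, push the family forward along the length-two subschemes $p+q\subset C$.

By (4.1) and (M2), the stack of filtrations is smooth over the stack of graded pieces at our filtration. We may therefore deform $B$ in this way while keeping the other blocks fixed. This produces objects with more non-isomorphic simple factors in every neighbourhood of $E$, a contradiction. Hence $J=\emptyset$. ∎

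## 5. Totally semistable walls

### 5.1. Families of thin objects

Let $v=a_1+\dots+a_s$ with $s\geq2$. Let $B$ be an irreducible component of the open subspace of $\prod_iM_0(a_i)$ parametrizing pairwise unlinked tuples $(A_1,\dots,A_s)$. Let $\Gamma$ be the graph with $\langle a_i,a_j\rangle$ edges between distinct vertices $i,j$. Assume that $\Gamma$ is connected, and let $e$ be its number of edges. Let $\prec$ be the partial order generated by $i\prec j$ for adjacent vertices $i<j$. We say that $j$ *covers* $i$ if $i\prec j$ and no element lies between them.

Let $\mathcal F$ be the stack of filtered objects $0=E_0\subset\dots\subset E_s=E$ with $(E_i/E_{i-1})_i\in B$. Put $T=\mathbb G_m^s$. By (2.2) and (M2), $\mathcal F$ is a tower of vector bundles of total rank $e$ over a $T$-gerbe on $B$.

Two consecutive incomparable factors are completely orthogonal, so they can be exchanged canonically. It follows that $E$ has a subobject $E_I$ with factors $(A_i)_{i\in I}$ for every lower set $I$ of $\prec$. It also follows that $\mathcal F$ depends only on $B$ and $\prec$. The finite group $G$ of permutations preserving the classes, the component $B$ and the order $\prec$ therefore acts on $\mathcal F$. It acts freely on $B$.

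If $j$ covers $i$, a quotient of two of the $E_I$ is an extension of $A_j$ by $A_i$. Denote its class by
$$\xi_{ij}\in V_{ij}:=\operatorname{Ext}^1(A_j,A_i).$$
Let $\mathcal F^\circ\subset\mathcal F$ be the open substack where all $\xi_{ij}\neq0$.

**Lemma 5.1.**

1. *For fixed $A_1,\dots,A_s$, the map $\xi$ from the fibre of $\mathcal F$ to $\bigoplus V_{ij}$, summed over covers, is a tower of affine bundles. In particular $\mathcal F^\circ$ is dense.*
2. *For $E\in\mathcal F^\circ$, the only subobjects are the $E_I$, and $\operatorname{End}(E)=k$. Thus $\mathcal F^\circ$ is a $\mathbb G_m$-gerbe over an integral space $Q$, smooth over $B$ of relative dimension $e-s+1$.*
3. *If one object of $\mathcal F^\circ$ is $\pm$-stable, then all are, and $Q/G\to M_\pm(v)$ is birational onto the closure of its image.*

*Proof.* (1) Use induction on $s$, for which connectedness is not needed. The functor $\operatorname{Ext}^1(A_s,-)$ is exact on objects with factors among $A_1,\dots,A_{s-1}$. For $I=\{i:i\prec s\}$ we therefore have $\operatorname{Ext}^1(A_s,E_{s-1})=\operatorname{Ext}^1(A_s,E_I)$. The object $E_I$ surjects onto the sum of the $A_i$ covered by $s$. So this space surjects onto $\bigoplus V_{is}$.

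(2) As the factors are distinct, a subobject is determined by its set of factors. If $j$ covers $i$, a subobject involving $A_j$ but not $A_i$ would split $\xi_{ij}$. Hence only lower sets occur. An endomorphism is determined by the scalars by which it acts on the factors. These agree along each cover, and $\Gamma$ is connected.

(3) The first claim follows from (2). The map $\mathcal F\to\mathcal M$ is unramified because $\operatorname{Hom}(E_i,E/E_i)=0$. By (2), an object determines its factors and their partial order. So over the dense open set of tuples lying on only one component, two points of $Q$ give the same object exactly when they differ by $G$. An unramified, generically injective map from an integral space is birational onto the closure of its image. ∎

### 5.2. Reversing the extensions

Let $\mathcal F'$ and $Q'$ be defined by the same $B$ and the opposite order. The group $G$ is unchanged.

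**Lemma 5.2.** *Suppose that $e=s-1$, or that $e=s$ and $\tau A_i\cong A_i$ for all $i$ throughout $B$. Then $Q/G$ and $Q'/G$ are birational over $B/G$.*

*Proof.* If $e=s-1$, then $\Gamma$ is a tree. The torus $T/\mathbb G_m$ acts simply transitively on $\prod(V_{ij}\setminus0)$, so $Q=B=Q'$.

Suppose that $e=s$ and some edge is not a cover. Then the covers form a tree. By Lemma 5.1(1), the generic fibres of $Q/G$ and $Q'/G$ over $B/G$ become affine lines after a separable extension. Such forms of $\mathbb A^1$ are trivial, because $\mathbb G_a\rtimes\mathbb G_m$ has trivial first Galois cohomology. Both spaces are birational to $B/G\times\mathbb A^1$.

Finally, suppose that $e=s$ and every edge is a cover, so that $\xi$ is an isomorphism. The spaces $N_i=\operatorname{Ext}^2(A_i,A_i)$ form line bundles on $B$, and $\bigoplus N_i$ descends to $B/G$. Choose a $G$-invariant rational section with all components nonzero. Serre duality gives perfect pairings
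$$\operatorname{Ext}^1(A_j,A_i)\otimes\operatorname{Ext}^1(A_i,A_j)\to N_i.$$
Over a dense open subset of $B$, we obtain identifications $\operatorname{Ext}^1(A_i,A_j)=V_{ij}^\vee$ compatible with $T$ and $G$.

If all $V_{ij}$ are lines, then $(\xi_{ij})\mapsto(\xi_{ij}^{-1})$ gives the required equivariant map. Otherwise, exactly one $V_{ij}$ has dimension two, and the remaining edges are bridges. Then $Q=\mathbb P(V_{ij})$ and $Q'=\mathbb P(V_{ij}^\vee)$, and we send a line to its annihilator. ∎

### 5.3. Local equations

We must exclude the possibility that reversing a component gives a divisor in a larger component.

**Lemma 5.3.** *Suppose that $e\leq s$, and let $(A_i)\in B$ satisfy $\tau A_i\cong A_i$ for all $i$. If one component of $\mathcal M$ through $A=\bigoplus A_i$ has dimension at least $v^2+1$, then all components through $A$ do.*

*Proof.* We have $\operatorname{Aut}(A)=T$ and $\operatorname{Ext}^2(A,A)=\bigoplus N_i$. The space $W=\operatorname{Ext}^1(A,A)$ has dimension $N=v^2+2s$. By (M1), the deformation ring is $k[[W]]/J$, where $J=(f_1,\dots,f_s)$ and the $f_i$ are $T$-invariant. The hypothesis says that this ring has dimension at least $N-s+1$. By Krull's theorem, it suffices to generate $J$ by $s-1$ elements.

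Give weight two to the coordinates $z$ on $\bigoplus\operatorname{Ext}^1(A_i,A_i)$, and weight one to the coordinates on the other summands of $W$. The initial form of $f_i$ is the sum, over the neighbours $j$ of $i$, of the perfect pairings of $\operatorname{Ext}^1(A_j,A_i)$ with $\operatorname{Ext}^1(A_i,A_j)$.

If $\Gamma$ has a cycle, possibly a double edge, renumber so that it passes through $s$. Let $\mu$ be the ideal generated by the initial forms of $f_1,\dots,f_{s-1}$. For a single edge $\epsilon$, let $x_\epsilon,y_\epsilon$ be coordinates on its two $\operatorname{Ext}^1$ spaces. Working inwards from the leaves gives
$$k[W]/\mu\cong k[z]\otimes C\otimes\bigotimes_{\epsilon\text{ a bridge}}k[x_\epsilon,y_\epsilon]/(x_\epsilon y_\epsilon).$$
Here $C=k$ if $\Gamma$ is a tree. For a double edge, $C$ is the ring of a nondegenerate quadric cone in four variables. For a cycle of length $l\geq3$, after rescaling, it is the ring of $\{x_1y_1=\dots=x_ly_l\}$. In each case $C$ is a domain, and $V(\mu)$ has pure dimension $N-s+1$.

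A $T$-invariant monomial has the same degree in $x_\epsilon$ and $y_\epsilon$ for each bridge $\epsilon$. So the invariants of $k[W]/\mu$ lie in $k[z]\otimes C$, which injects into the coordinate ring of each component of $V(\mu)$. An invariant polynomial vanishing on one component therefore lies in $\mu$.

The initial ideal of $J$ defines a subscheme of $V(\mu)$ of dimension at least $N-s+1$. This subscheme contains a component of $V(\mu)$. Thus the initial form of every invariant element of $J$ lies in $\mu$. Taking invariant parts, it is a combination of the generators of $\mu$ with invariant coefficients.

Apply this to $f_s$, subtract the corresponding combination of $f_1,\dots,f_{s-1}$, and repeat. By completeness, $f_s\in(f_1,\dots,f_{s-1})$. ∎

**Theorem 5.4.** *If $v$ is strictly minimal, then $M_+(v)$ and $M_-(v)$ are birational by a map preserving the simple factors in $\mathcal A$.*

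*Proof.* The components meeting $M_0(v)$ correspond by the identity. Let $Y$ be any other component of $M_+(v)$. By Theorem 4.2, its general object is thin of length $s\geq2$. Choosing Jordan–Hölder filtrations, we find $B$ and $\prec$ such that $Y$ is the closure of the image of $Q$. These data are unique up to relabelling, and $Y$ is birational to $Q/G$.

By Lemmas 2.1 and 5.1,
$$\sum_i a_i^2+2e+1=v^2+1\leq\dim B+e-s+1\leq\sum_i(a_i^2+2)+e-s+1.$$
Hence $e\leq s$. If $e=s$, each $A_i$ moves in a component of dimension $a_i^2+2$, and so is fixed by $\tau$. Thus Lemma 5.2 applies.

The lower sets of the opposite order are the complements of the lower sets of $\prec$. Since $\det(v-a,v)=-\det(a,v)$, the objects of $Q'$ are $-$-stable. Let $Y'\subset M_-(v)$ be the closure of the image of $Q'$. By Lemmas 5.1 and 5.2, $Y$ and $Y'$ are birational over $B/G$.

Suppose that $Y'$ is not a component. By Lemma 2.1, $\dim Y=\dim Y'=v^2+1$, and $Y'$ lies in a component of dimension $v^2+2$. Its objects are then fixed by $\tau$. As their factors are unlinked, each $A_i$ is fixed by $\tau$. The stacks $\mathcal F$ and $\mathcal F'$ are irreducible and contain the split objects. So $\bigoplus A_i$ lies on components of $\mathcal M$ of dimensions $v^2$ and $v^2+1$, contradicting Lemma 5.3.

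Thus $Y'$ is a component. The same construction applied to $Y'$ returns $Y$, so we obtain a bijection of components. ∎

## 6. Main theorems

*Proof of Theorem 1.1.* By §2.3, it suffices to show that $M_+(v)$ and $M_-(v)$ are birational, for every $v\in\mathcal H$, by a map preserving classes in $K_0(\mathcal A)$. This is vacuous if $\mathcal A$ has no nonzero object of class $v$. For the remaining classes we use induction on the mass.

If $v$ is strictly minimal, apply Theorem 5.4. Otherwise there is a simple object of class $w$ with $w^2<0$ and $\langle v,w\rangle\leq0$. If $v$ is proportional to $w$, or if $\langle v,w\rangle=0$, Proposition 3.2 gives an isomorphism preserving classes in $K_0(\mathcal A)$. In the remaining case $\rho v$ has smaller mass, and we take the composition
$$M_+(v)\cong M_-(\rho v)\dashrightarrow M_+(\rho v)\cong M_-(v).$$
The two outer maps change the class in $K_0(\mathcal A)$ by opposite amounts. ∎

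*Proof of Theorem 1.2.* The Bogomolov inequality holds on surfaces of Kodaira dimension zero in every characteristic [Lan]. On a surface satisfying it, the $\sigma_{\omega,\beta}$ form a connected family of stability conditions with the support property on $\Lambda$; see [MS, §6]. Openness and boundedness hold on the component containing them; see [Tod08] and [BLMNPS, Parts IV–V]. This is (H2).

The functor $\tau=-\otimes\mathcal O_X(K_X)$ acts trivially on $\Lambda$ and preserves slope stability, so it fixes each $\sigma_{\omega,\beta}$. The central charge map is a local homeomorphism, so $\tau$ fixes the whole component. This is (H1). The determinant depends only on the class in $K_0(X)$, and Theorem 1.1 applies. ∎

*Proof of Theorem 1.3.* Write Mukai vectors as $(r,c,s/2)$ with $r\equiv s\pmod 2$, so that the square is $c^2-rs$. In every characteristic $\operatorname{Num}(X)$ is the even unimodular lattice of signature $(1,9)$ [CDL]. In particular it is spanned by primitive isotropic vectors.

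By Theorem 1.2, the birational type of $M^s_\sigma(v)$ for generic $\sigma$ depends only on $v$. It is unchanged by $v\mapsto-v$ and by tensoring with a line bundle $D$, which acts by
$$(r,c,s)\longmapsto(r,\ c+rD,\ s+2c\cdot D+rD^2).$$

Let $\rho(r,c,s/2)=(-s,c,-r/2)$ be the reflection in $w=v(\mathcal O_X)=(1,0,\frac12)$. We claim that $\rho$ also preserves the birational type whenever $d:=\operatorname{ch}_2(v)=(s-r)/2$ is nonzero. Fix an ample class $H$ and consider the standard stability conditions with central charges
$$Z_{a,b}=-\operatorname{ch}_2+aH^2\operatorname{ch}_0+i\,(H\cdot\operatorname{ch}_1-bH^2\operatorname{ch}_0),\qquad a>b^2/2.$$
The object $\mathcal O_X$ is stable for all of them [BMS, Corollary 3.11]. For $b=a(H\cdot c)/d$ and small $a>0$,
$$Z_{a,b}(v)=\left(r-\frac{d}{aH^2}\right)Z_{a,b}(w)\neq0.$$
Move to a nearby very general point of the hypersurface where $Z(v)/Z(w)$ is real. There $\mathcal O_X$ is still stable, so a shift of it is simple in $\mathcal A$. Proposition 3.2, applied to $v$ and $-v$, proves the claim.

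Now let $v_0=(r,c,s/2)$ be primitive with $r\geq2$. We show that a twist achieves $|s|<r$.

If $r\nmid c$, choose a primitive isotropic $f$ with $r\nmid c\cdot f$. After a twist, $0<|c\cdot f|\leq r/2$. Twisting by multiples of $f$ changes $s$ by arbitrary multiples of $2c\cdot f$, so we can achieve $|s|\leq r/2$.

If $r\mid c$, first twist to make $c=0$. Since $D^2$ takes all even values, we can then change $s$ by any multiple of $2r$. This achieves $|s|<r$ unless $s\equiv r\pmod{2r}$. In that case $v_0$ would be divisible by $r$, contrary to assumption.

Once $|s|<r$, applying $\pm\rho$ lowers the rank and preserves its parity. We repeat until the rank is zero or one, applying the same operations to $v=mv_0$. In rank one, a final twist gives $v_0=(1,0,\frac12-n)$.

For $m=1$, the stable objects of this last class in the large volume chamber are the sheaves $I_Z\otimes L$, with $Z$ of length $n$ and $L$ numerically trivial; see [Bri08, §14] and [MS, §6]. The numerically trivial line bundles on $X$ are $\mathcal O_X$ and $\mathcal O_X(K_X)$. This gives the stated number of copies of $\mathrm{Hilb}^n(X)$. ∎
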